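\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\toa}{\to_a}
\newcommand{\tom}{\to_m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CoInd}{CoInd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{motivating}{Main Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title{Norms determine transfers}
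\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Tambara functor has both additive transfers and multiplicative norms. We prove that for every finite group the transfers are determined by the rings, restrictions, and norms, with no hypothesis on torsion. A map which respects these data respects the transfers if it is surjective, and in general the only obstructions are explicit torsion classes attached to cyclic subgroups of odd prime power order.

For the bi-incomplete Tambara functors of Blumberg and Hill, we find all compatible pairs of indexing categories for which the norms determine the transfers, and all those for which they determine the ideals. As an application, a natural ring homomorphism between the degree zero cohomology of $E_\infty$ ring spectra commutes with the transfers for finite coverings as soon as it commutes with the norms.
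\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $E$ a genuine commutative ring $G$-spectrum. For subgroups $K\subset H$ there are two natural ways to pass from $\pi_0^KE$ to $\pi_0^HE$. The transfer comes from the Wirthm\"uller isomorphism and belongs to the underlying $G$-spectrum. The norm comes from the multiplication. Together they make $\pi_0E$ a Tambara functor \cite{Tambara, Brun}.

Because of their different origins, transfers and norms are specified separately. In the framework of Blumberg and Hill \cite{BH}, one chooses an indexing category $\cO_a$ of transfers and an indexing category $\cO_m$ of norms. The formula for the norm of a sum involves transfers, so the pair $(\cO_a,\cO_m)$ has to be \emph{compatible}. Compatibility says which transfers must be available once certain norms are. It does not say whether their values involve any choice.

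To make this precise, we discard the transfers, along with every axiom that mentions them.

\begin{definition*}[Definition~\ref{def:Normed}]
A \textbf{normed coefficient ring} is a coefficient system of commutative rings with multiplicative norm maps which compose and satisfy the double coset formula. A \textbf{norm morphism} is a system of ring homomorphisms commuting with restrictions, conjugations, and norms.
\end{definition*}

\begin{motivating}
How much of a Tambara functor $R$ can be recovered from its underlying normed coefficient ring $UR$?
\end{motivating}

For a field extension, the trace of $x$ is the linear coefficient of the polynomial $N(1+\lambda x)$. A Tambara functor does not come with a variable $\lambda$, and in general no formula expresses its transfers through its norms.

\begin{example}
For $G=C_3$, the formula for the norm of a sum gives
\[
N(1+x)-N(1-x)-2N(x)=2\tr(x).
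\]
The factor $2$ cannot be removed. In the Burnside ring, with $t=\tr(1)$, we have $N(n)=n+\frac{n^3-n}{3}t$. The coefficient of $t$ is always even, so $t$ does not lie in the subring generated by norms.
\end{example}

Our first theorem says that nevertheless nothing is lost. Being a Tambara functor is a \emph{property} of a normed coefficient ring.

\begin{theorem*}[Theorem~\ref{thm:Unique}]
For every finite group $G$, a normed coefficient ring has at most one system of transfers making it a Tambara functor.
\end{theorem*}

Morphisms are more delicate. For a nontrivial cyclic subgroup $C$ of prime power order, let $t_C$ be the transfer of $1$ from its maximal subgroup. For a prime $\ell$, let $m_\ell$ be the product of the primes $q\neq\ell$ such that $q-1$ divides $\ell-1$.

\begin{theorem*}[Theorem~\ref{thm:Maps}]
A norm morphism $f$ between Tambara functors commutes with all transfers if and only if $f(t_C)=t_C$ for every nontrivial cyclic subgroup $C$ of odd prime power order. If $C$ is an $\ell$-group, then $f(t_C)-t_C$ is annihilated by $m_\ell$.
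\end{theorem*}

If $\ell$ divides $|G|$, every prime factor of $m_\ell$ occurs as the order of such an obstruction. It follows that $U$ is fully faithful exactly when $G$ is a $2$-group.

In the bi-incomplete setting the answer depends on the pair. Call a proper $\cO_a$-admissible subgroup $J\subset H$ \textbf{essential} if there is a prime dividing $|(H/L)^J|$ for all proper $\cO_a$-admissible $L\subset H$.

\begin{theorem*}[Theorem~\ref{thm:Classification}]
Let $(\cO_a,\cO_m)$ be compatible. The transfers of every $(\cO_a,\cO_m)$-Tambara functor are determined by its normed coefficient ring if and only if, for each $H\subset G$, every essential subgroup of $H$ is contained in a proper $\cO_m$-admissible subgroup.
\end{theorem*}

For instance, when all transfers are present, the norms along normal inclusions of prime index suffice, and each of them is needed. There is also a classification for ideals.

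\begin{theorem*}[Theorem~\ref{thm:Ideals}]
Let $(\cO_a,\cO_m)$ be compatible. The kernel of every norm morphism out of an $(\cO_a,\cO_m)$-Tambara functor is closed under transfers if and only if $\cO_a=\cO_m$.
\end{theorem*}

Thus an ordinary Tambara functor $R$ and its normed coefficient ring $UR$ have the same quotients. Finally, we apply these results to cohomology theories. For nonequivariant theories the obstructions vanish.

\begin{theorem*}[Theorem~\ref{thm:Borel}]
Let $E$ and $F$ be $E_\infty$ ring spectra. A natural ring homomorphism $E^0(X)\to F^0(X)$ which commutes with the norms for finite coverings also commutes with the transfers.
\end{theorem*}

The closest earlier result is due to Georgakopoulos. As reported in \cite[Remark 3.3]{BH}, which is our source for it, certain norms force the transfers when there is no torsion. The content of the theorems above is in the torsion, and in the sharpness of the conditions. Another related result is Chan's theorem \cite{ChanCoh}, conjectured by Balchin, Quigley, and Spitz, that multiplicatively cohomological Tambara functors are additively cohomological. It is a consequence of Theorem~\ref{thm:Maps}; see Example~\ref{exam:Chan}. The descriptions of Tambara functors as commutative monoids in \cite{ChanBi, CHLL} take the transfers as given.

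Several of our tools are classical. Extracting a transfer from $N(1+x)$ is polarization, and a similar use of the norm underlies Segal's approach to the Kahn--Priddy theorem \cite{Segal, Balderrama}. Localization at the primes of the Burnside ring goes back to Dress \cite{Dress}. The exponential action of finite $G$-sets in Section~\ref{sec:Ideals} is familiar from the study of units in Burnside rings \cite{Yoshida}.

All of our results concern Tambara functors and cohomology groups. We do not prove a homotopy coherent uniqueness theorem for ring spectra; see Question~\ref{q:Coherent}.

\section{Reciprocity, marks, and square-zero extensions}\label{sec:Background}

Throughout, $G$ is a finite group and $(\cO_a,\cO_m)$ is a compatible pair of indexing categories in the sense of \cite{BH}. When no pair is mentioned, ``Tambara functor'' means that both are complete. We abbreviate $R(G/H)$ to $R(H)$.

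Write $K\toa H$, and call $K$ an $\cO_a$-admissible subgroup of $H$, if $H/K$ is an $\cO_a$-admissible $H$-set. Define $K\tom H$ in the same way. Each relation is transitive and invariant under conjugation, and $K\to H$ implies $K\cap L\to L$ for every $L\subset H$. In particular, the admissible subgroups of $H$ are closed under intersection.

\begin{proposition}[{\cite[Proposition 6.3]{BH}}]\label{prop:BH}
If $K\tom H$ and $K\subset L\subset H$, then $L\toa H$. In particular, $\cO_m\subset\cO_a$.
\end{proposition}

\subsection{Forgetting the transfers}

\begin{definition}\label{def:Normed}
An \textbf{$\cO_m$-normed coefficient ring} is an $\cO_m$-semi-Mackey functor $Q$, written multiplicatively, together with an addition on each $Q(H)$. We require that each $Q(H)$ be a commutative ring and that the restrictions and conjugations be ring homomorphisms. The covariant structure maps are called norms.

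A \textbf{norm morphism} is a map of semi-Mackey functors which is levelwise a ring homomorphism. A \textbf{norm ideal} is the kernel of a norm morphism.
\end{definition}

Equivalently, a norm ideal is a system of ideals $I(H)$, closed under restriction and conjugation, such that $N_K^H(a+x)-N_K^H(a)\in I(H)$ for all $K\tom H$, $a\in Q(K)$, and $x\in I(K)$.

An $(\cO_a,\cO_m)$-Tambara functor $R$ has an underlying $\cO_m$-normed coefficient ring $UR$. A norm morphism $UR\to US$ is a map of Tambara functors exactly when it commutes with $\tr_K^H$ for all $K\toa H$.

\begin{lemma}\label{lem:Polarization}
For each prime $p$ there are integers $n_p,c_1,\dots,c_{p-1}$, with $n_p$ prime to $p$, with the following property. If $M\tom H$ is normal of index $p$, then in every $(\cO_a,\cO_m)$-Tambara functor
\[
n_p\tr_M^H(x)=\sum_{\lambda=1}^{p-1}c_\lambda\big(N_M^H(1+\lambda x)-N_M^H(\lambda x)-1\big).
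\]
We can take $n_2=1$.
\end{lemma}

\begin{proof}
The exponential formula for the norm of a sum has one term for each orbit of $H/M$ on the set of subsets of $H/M$. All orbits are free, except those of the empty set and the whole set. Hence, for $\lambda\in\bZ$,
\[
N_M^H(1+\lambda x)-N_M^H(\lambda x)-1=\sum_{k=1}^{p-1}\lambda^k\tr_M^H(s_k),
\qquad s_k=\sum_Y\prod_{\gamma\in Y}\gamma x,
\]
where $Y$ runs over representatives of the orbits of $k$-element subsets. We may take $s_1=x$. The matrix $(\lambda^k)_{1\leq\lambda,k\leq p-1}$ has determinant
\[
n_p=(p-1)!\prod_{1\leq i<j\leq p-1}(j-i),
\]
which is prime to $p$. Multiplying by the adjugate matrix gives the formula.
\end{proof}

\subsection{Marks}

Let $A$ be the Burnside Tambara functor, and let $A_{\cO_a}(H)\subset A(H)$ be the subring spanned by the $\cO_a$-admissible $H$-sets. Then $A_{\cO_a}$ is the group completion of the functor represented by the empty set, so it is the initial $(\cO_a,\cO_m)$-Tambara functor. We write $\iota\colon A_{\cO_a}\to R$ for the unique map. The class $[H/K]$ acts on $R(H)$ by $\tr_K^H\res_K^H$.

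For $J\subset H$, the mark $\chi_J\colon A(H)\to\bZ$ is the ring homomorphism with $\chi_J(X)=|X^J|$. Marks determine elements of $A(H)$, and the marks of a norm are
\begin{equation}\label{eq:Marks}
\chi_J(N_C^Hx)=\prod_{JhC\in J\backslash H/C}\chi_{C\cap h^{-1}Jh}(x);
\end{equation}
see \cite{Yoshida}. The next lemma is Dress's argument, applied to the incomplete Burnside ring.

\begin{lemma}\label{lem:Dress}
Let $\fp$ be a maximal ideal of $A_{\cO_a}(K)$. There is a subgroup $J\toa K$ such that $[K/J]\notin\fp$ and $c\equiv\chi_J(c)\pmod{\fp}$ for all $c\in A_{\cO_a}(K)$. In particular, $\fp$ is the kernel of $\chi_J$ modulo a prime $p$.
\end{lemma}

\begin{proof}
Since $[K/K]=1\notin\fp$, we can choose $J\toa K$ of least order with $[K/J]\notin\fp$. For an admissible $K$-set $X$, the product $X\times K/J$ consists of $\chi_J(X)$ copies of $K/J$ and of admissible orbits with smaller stabilizers. Hence $(c-\chi_J(c))[K/J]\in\fp$ for all $c$, and we may cancel $[K/J]$.
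\end{proof}

Let $O^p(H)$ be the smallest normal subgroup of $H$ of $p$-power index. We recall Dress's theorem \cite{Dress}: the marks $\chi_J$ and $\chi_P$ are congruent modulo $p$ on $A(H)$ if and only if $O^p(J)$ and $O^p(P)$ are conjugate in $H$. When $P=H$, we need a witness of a special form for the failure of this congruence.

For a cyclic group $C$ of order $\ell^k>1$, with $\ell$ prime, let $C'$ be its subgroup of index $\ell$ and put $t_C=[C/C']\in A(C)$. We use the same name for the image $\tr_{C'}^C(1)$ in any Tambara functor.

\begin{lemma}\label{lem:Separation}
Suppose that $J\subset H$ does not contain $O^p(H)$. Then there are a prime $\ell\neq p$ and a nontrivial cyclic $\ell$-subgroup $C\subset H$ such that
\[
b_C=N_C^H(\ell-t_C)\in A(H)
\]
satisfies $\chi_H(b_C)=\ell$ and $\chi_J(b_C)=0$.
\end{lemma}

\begin{proof}
The group $O^p(H)$ is generated by the elements whose order is a power of a prime other than $p$. Let $C$ be generated by one which is not in $J$. The element $\ell-t_C$ has mark $\ell$ at $C$ and mark $0$ at every proper subgroup, including $C\cap J$. Now apply \eqref{eq:Marks}.
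\end{proof}

\subsection{Two constructions}\label{ssec:Constructions}

Our counterexamples use square-zero extensions. For any Mackey functor $W$, the square-zero extension $A\oplus W$ is a Tambara functor \cite[Section 14]{Strickland}. Its restrictions and transfers are those of the direct sum, and its norm along $g\colon X\to Y$ is given by the Leibniz rule
\begin{equation}\label{eq:Leibniz}
N_g(a,w)=\big(N_g a,\ T_g(w\cdot N_{\pi_1}R_{\pi_2}a)\big).
\end{equation}
Here $T$ and $R$ denote transfer and restriction along a map, and $\pi_1,\pi_2$ are the projections to $X$ from the complement of the diagonal in $X\times_YX$.

It follows that $A_{\cO_a}\oplus W$ is an $(\cO_a,\cO_m)$-Tambara functor. If $g$ is in $\cO_m$, then so is $\pi_1$. The only structure on $W$ which enters into $U(A_{\cO_a}\oplus W)$ is therefore its restrictions and conjugations, the action of $A_{\cO_a}$, and the transfers \emph{along $\cO_m$}.

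We will use the Mackey functors
\[
W_J(X)=\Map(X^J,\bF_p),
\]
in which restriction is precomposition and transfer is summation over fibers. For a group $H\supset J$, the ring $A(H)$ acts on $W_J(H/H)=\bF_p$ through $\chi_J$.

The second construction allows us to build counterexamples over a subgroup. If $R$ is a Tambara functor for the restriction of $(\cO_a,\cO_m)$ to $H$, then $(\CoInd_H^GR)(X)=R(i_H^\ast X)$ is an $(\cO_a,\cO_m)$-Tambara functor \cite[Proposition 7.1]{BH}. The same formula coinduces norm morphisms and norm ideals.

\begin{lemma}\label{lem:Coinduction}
If a norm morphism over $H$ does not commute with $\tr_K^H$, then neither does its coinduction to $G$. If a norm ideal over $H$ is not closed under $\tr_K^H$, then neither is its coinduction.
\end{lemma}

\begin{proof}
The map of $H$-sets $H/K\to H/H$ is a summand of $i_H^\ast(G/K\to G/H)$.
\end{proof}

\section{The defect of a norm morphism}\label{sec:Defect}

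Let $R$ and $S$ be $(\cO_a,\cO_m)$-Tambara functors, and let $f\colon UR\to US$ be a norm morphism. We will show that $f$ commutes with transfers by induction on the target subgroup $H$. For a proper subgroup $K\toa H$, define the \textbf{defect} to be the additive map
\[
d_K=f\circ\tr_K^H-\tr_K^H\circ f\colon R(K)\to S(H).
\]

\begin{lemma}\label{lem:Defect}
Suppose that $f$ commutes with all transfers into proper subgroups of $H$.
\begin{enumerate}
\item If $J\toa K$, then $d_K\circ\tr_J^K=d_J$.
\item If $M\tom H$ is normal of index $p$, then $n_pd_M=0$.
\item Let $b\in A_{\cO_a}(H)$, and assume either that $f(\iota b)=\iota b$ or that $f$ is an isomorphism. Then for all $x\in R(K)$,
\[
d_K\big((\res_K^Hb-\chi_H(b))\,x\big)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $f$ commutes with $\tr_J^K$. The second follows from Lemma~\ref{lem:Polarization}, since $f$ commutes with the right side of that formula.

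For the third, Frobenius reciprocity in $R$ and in $S$ gives
\[
d_K(\res_K^H(b)\,x)=f(\iota b)\,d_K(x).
\]
Put $z=d_K(x)$. We must show that $f(\iota b)z=\chi_H(b)z$. The double coset formula and our hypothesis show that $\res_L^Hz=0$ for every proper subgroup $L$. In any Tambara functor, an element with this property is annihilated by $[H/L]$ for all proper $L\toa H$, so $b$ acts on it as $\chi_H(b)$. If $f(\iota b)=\iota b$, apply this to $z$ in $S$. If $f$ is an isomorphism, apply it to $f^{-1}(z)$ in $R$.
\end{proof}

Parts (2) and (3) control the defect at different primes of the Burnside ring. The following criterion combines them.

\begin{proposition}\label{prop:Local}
Suppose that $f$ commutes with all transfers into proper subgroups of $H$. Let $B\subset A_{\cO_a}(H)$ be a set of elements satisfying the assumption of Lemma~\ref{lem:Defect}(3). Suppose that for every prime $p$ and every proper $J\toa H$, at least one of the following holds.
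\begin{enumerate}
\item[(i)] There is $b\in B$ with $\chi_J(b)\not\equiv\chi_H(b)\pmod p$.
\item[(ii)] There is a normal subgroup $M\tom H$ of index $p$ containing $J$.
\end{enumerate}
Then $f$ commutes with all transfers into $H$.
\end{proposition}

\begin{proof}
Fix a proper $K\toa H$, and consider the ideal
\[
\fa=\{c\in A_{\cO_a}(K)\mid d_K(cx)=0\text{ for all }x\in R(K)\}.
\]
We must show that $1\in\fa$. If not, then $\fa$ lies in a maximal ideal $\fp$. Let $J$ and $p$ be as in Lemma~\ref{lem:Dress}. Then $J$ is a proper $\cO_a$-admissible subgroup of $H$.

In case (i), the element $\res_K^Hb-\chi_H(b)$ lies in $\fa$ by Lemma~\ref{lem:Defect}(3). Its mark at $J$ is prime to $p$, so it does not lie in $\fp$.

In case (ii) we have $J\toa M$, and Lemma~\ref{lem:Defect}(1) gives
\[
d_K([K/J]x)=d_J(\res_J^Kx)=d_M(\tr_J^M\res_J^Kx).
\]
Hence $n_p[K/J]$ lies in $\fa$ by Lemma~\ref{lem:Defect}(2), but it does not lie in $\fp$. Both cases contradict $\fa\subset\fp$.
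\end{proof}

\begin{theorem}\label{thm:Unique}
If $R$ and $S$ are Tambara functors for a finite group $G$, then every isomorphism $UR\to US$ is an isomorphism of Tambara functors. In particular, a normed coefficient ring has at most one system of transfers making it a Tambara functor.
\end{theorem}

\begin{proof}
We use induction on $H$, applying Proposition~\ref{prop:Local} with $B=A(H)$. Let $J$ be a proper subgroup of $H$. If $J$ does not contain $O^p(H)$, then (i) holds by Lemma~\ref{lem:Separation}. Otherwise $J/O^p(H)$ is a proper subgroup of a $p$-group, so it lies in a normal subgroup of index $p$, and (ii) holds.
\end{proof}

\section{Morphisms of Tambara functors}\label{sec:Maps}

In this section both indexing categories are complete. Recall that $m_\ell$ is the product of the primes $q\neq\ell$ with $(q-1)\mid(\ell-1)$. Thus $m_2=1$, and $m_\ell$ is even for odd $\ell$.

\begin{theorem}\label{thm:Maps}
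Let $R$ and $S$ be Tambara functors, and let $f\colon UR\to US$ be a norm morphism.
\begin{enumerate}
\item For every nontrivial cyclic $\ell$-subgroup $C$, we have $m_\ell(f(t_C)-t_C)=0$.
\item The morphism $f$ commutes with all transfers if and only if $f(t_C)=t_C$ for every nontrivial cyclic subgroup $C$ of odd prime power order.
\end{enumerate}
\end{theorem}

\begin{proof}
Comparing marks gives the identity
\begin{equation}\label{eq:Integers}
N_{C'}^C(n)=n+\frac{n^\ell-n}{\ell}\,t_C\qquad(n\in\bZ)
\end{equation}
in $A(C)$, and hence in $R$ and $S$. So $f(t_C)-t_C$ is annihilated by every $(n^\ell-n)/\ell$. A prime $q$ divides all of the integers $n^\ell-n$ exactly when $q-1$ divides $\ell-1$, and $q^2$ does not divide $q^\ell-q$. Their greatest common divisor is therefore $\ell m_\ell$, which proves (1).

The condition in (2) is clearly necessary. Assume that it holds. Since $m_2=1$, we have $f(t_C)=t_C$ for all nontrivial cyclic $C$ of prime power order. As $f$ commutes with norms, $f(\iota b_C)=\iota b_C$ for each of the elements $b_C\in A(H)$ of Lemma~\ref{lem:Separation}. The induction in the proof of Theorem~\ref{thm:Unique} now applies, with $B$ the set of these elements.
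\end{proof}

In particular, $f$ commutes with transfers whenever $S$ has no $q$-torsion for the finitely many primes $q$ dividing some $m_\ell$ with $\ell\mid|G|$. None of these primes can be omitted.

\begin{proposition}\label{prop:Exotic}
Suppose that $\ell$ divides $|G|$ and that $q$ is a prime factor of $m_\ell$. Then some Tambara functor with values in $\bF_q$-algebras has a norm endomorphism which does not commute with transfers.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Coinduction}, we may assume that $G$ is cyclic of order $\ell$. By \eqref{eq:Integers}, we have $N_e^G(n)\equiv n$ modulo $qA(G)$. So $R=A/qA$ is a Tambara functor, with
\[
R(e)=\bF_q,\qquad R(G)=\bF_q[t]/(t^2-\ell t),\qquad \res(t)=\ell,\qquad N(n)=n.
\]
Let $f$ be the identity on $R(e)$, and let $f(t)=\ell$. This commutes with the restriction and the norm, but it does not fix $t=\tr(1)$.
\end{proof}

\begin{corollary}\label{cor:TwoGroups}
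The following are equivalent.
\begin{enumerate}
\item $G$ is a $2$-group.
\item Each transfer is given by a universal expression in the ring operations, restrictions, conjugations, and norms.
\item The functor $U$ is fully faithful on Tambara functors.
\end{enumerate}
\end{corollary}

\begin{proof}
In a $2$-group every inclusion is a composite of normal inclusions of index $2$, and for these $\tr(x)=N(1+x)-N(x)-1$. So (1) implies (2), which implies (3). If an odd prime divides $|G|$, then Proposition~\ref{prop:Exotic} with $q=2$ contradicts (3).
\end{proof}

\begin{example}\label{exam:Chan}
Suppose that $N_K^H\res_K^H(x)=x^{[H:K]}$ holds identically in $S$. Then the unit maps form a norm morphism from the constant Tambara functor $\bZ$ to $S$, whose obstructions are $\delta=\ell-t_C$. Since $\delta$ restricts to zero on $C'$, we have $\delta^\ell=0$. Since $\delta^2=\ell\delta$, this says that $\ell^{\ell-1}\delta=0$. Also $m_\ell\delta=0$, so $\delta=0$. Theorem~\ref{thm:Maps} now gives $\tr_K^H(1)=[H:K]$ for all $K\subset H$. This recovers the first main theorem of \cite{ChanCoh}.
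\end{example}

\section{Limits on reconstruction}\label{sec:Limits}

We return to an arbitrary compatible pair.

\begin{definition}
A proper subgroup $J\toa H$ is \textbf{$p$-essential} if $\chi_J\equiv\chi_H\pmod p$ on $A_{\cO_a}(H)$. Equivalently, $p$ divides $|(H/L)^J|$ for every proper $L\toa H$. It is \textbf{essential} if it is $p$-essential for some prime $p$.
\end{definition}

A normal subgroup $M\toa H$ of index $p$ is $p$-essential, since $(H/L)^M$ has $p$ elements for $L=M$ and is empty for all other proper $L$.

\subsection{The classification}

\begin{lemma}\label{lem:Normal}
Suppose that every $p$-essential subgroup of $H$ lies in a proper $\cO_m$-admissible subgroup. Then every $p$-essential subgroup lies in a normal subgroup $M\tom H$ of index $p$.
\end{lemma}

\begin{proof}
Let $J$ be $p$-essential, and choose a proper $L\tom H$ containing it. Let $L_0$ be the intersection of the conjugates of $L$ in $H$. Then $L_0\tom H$, so every subgroup between $L_0$ and $H$ is $\cO_a$-admissible by Proposition~\ref{prop:BH}.

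It follows that the marks at the proper subgroup $JL_0/L_0$ and at $H/L_0$ are congruent modulo $p$ on the whole Burnside ring $A(H/L_0)$. By Lemma~\ref{lem:Separation}, $JL_0/L_0$ contains $O^p(H/L_0)$. Hence $JL_0$ lies in a normal subgroup $M\subset H$ of index $p$. This subgroup is $\cO_a$-admissible, and therefore $p$-essential. By hypothesis it lies in a proper $\cO_m$-admissible subgroup, which can only be $M$ itself.
\end{proof}

\begin{theorem}\label{thm:Classification}
For a compatible pair $(\cO_a,\cO_m)$, the following are equivalent.
\begin{enumerate}
\item Every norm isomorphism between $(\cO_a,\cO_m)$-Tambara functors commutes with transfers.
\item Every norm morphism $f$ between $(\cO_a,\cO_m)$-Tambara functors with $f\circ\iota=\iota$ commutes with transfers.
\item For each $H\subset G$, every essential subgroup of $H$ lies in a proper $\cO_m$-admissible subgroup of $H$.
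\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3), and let $f$ be as in (1) or (2). We use induction on $H$, applying Proposition~\ref{prop:Local} with $B=A_{\cO_a}(H)$. If $J$ is not $p$-essential, then (i) holds by definition. If it is, then (ii) holds by Lemma~\ref{lem:Normal}.

Now suppose that (3) fails. Then some $H$ has a $p$-essential subgroup $J$ which lies in no proper $\cO_m$-admissible subgroup. We construct a norm automorphism which commutes with $\iota$ but not with $\tr_J^H$. Coinduction preserves invertibility and the condition on $\iota$, so by Lemma~\ref{lem:Coinduction} we may take $G=H$.

Let $W=W_J\oplus W_H$, in the notation of Section~\ref{ssec:Constructions}. Then $W(H)=\bF_p\oplus\bF_p$, while $W(K)=\Map((H/K)^J,\bF_p)$ for proper $K$. The restriction of $(u,v)\in W(H)$ to $K$ is the constant function $u$, and
\[
\tr_K^H(w)=\Big(\sum_{x\in(H/K)^J}w(x),\ 0\Big).
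\]
Define $\theta\colon W\to W$ to be the identity at proper subgroups and
\[
\theta(u,v)=(u,u+v)
\]
at $H$. This commutes with restrictions and conjugations. It is $A_{\cO_a}$-linear, because $A_{\cO_a}(H)$ acts on the two summands of $W(H)$ through $\chi_J$ and $\chi_H$, which agree modulo $p$. It commutes with the transfers along $\cO_m$, because $(H/L)^J$ is empty for every proper $L\tom H$.

By \eqref{eq:Leibniz}, $\mathrm{id}\oplus\theta$ is therefore a norm automorphism of $A_{\cO_a}\oplus W$, and it fixes $A_{\cO_a}$. If $w\in W(J)$ is the indicator function of the coset $J$, then $\theta\tr_J^H(w)=(1,1)$, whereas $\tr_J^H\theta(w)=(1,0)$. So both (1) and (2) fail.
\end{proof}

\subsection{Examples}

We say that \textbf{norms determine transfers} for $(\cO_a,\cO_m)$ if the conditions of Theorem~\ref{thm:Classification} hold.

\begin{corollary}\label{cor:Examples}
Let $(\cO_a,\cO_m)$ be a compatible pair.
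\begin{enumerate}
\item If $\cO_a=\cO_m$, then norms determine transfers.
\item If $G$ is a $p$-group and norms determine transfers, then $\cO_a=\cO_m$.
\item If $\cO_a$ is complete, then norms determine transfers if and only if $M\tom H$ for every normal inclusion $M\subset H$ of prime index.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), an essential subgroup is itself proper and $\cO_m$-admissible.

For (2), all marks of a $p$-group are congruent modulo $p$, so every proper $J\toa H$ is essential. It therefore lies in a proper $L\tom H$. Since $J\toa L$, induction on the order of $H$ gives $J\tom L$, and hence $J\tom H$.

For (3), normal subgroups of prime index are essential and maximal, so the condition is necessary. It is sufficient because a $p$-essential subgroup contains $O^p(H)$, by Lemma~\ref{lem:Separation}, and so lies in a normal subgroup of index $p$.
\end{proof}

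\begin{example}
Let $G=C_{p^2}$, and let $\cO_m$ have as its only nontrivial norms $N_e^{C_p}$ and $N_e^G$. Proposition~\ref{prop:BH} forces $\cO_a$ to be complete. By Corollary~\ref{cor:Examples}, norms do not determine transfers. Thus compatibility can require a transfer to exist without determining its values.
\end{example}

\begin{example}
Let $G=A_5$, let $\cO_a$ be complete, and let $\cO_m$ consist of all norms into proper subgroups. Since $G$ has no normal subgroup of prime index, norms determine transfers. This includes the transfers into $G$, although no nontrivial norm lands there.
\end{example}

\section{Ideals}\label{sec:Ideals}

An ideal of a Tambara functor is the kernel of a map of Tambara functors \cite{Nakaoka}. Equivalently, it is a norm ideal which is closed under transfers. We now determine when the last condition is automatic.

\begin{theorem}\label{thm:Ideals}
Let $(\cO_a,\cO_m)$ be a compatible pair. Every norm ideal of every $(\cO_a,\cO_m)$-Tambara functor is closed under transfers if and only if $\cO_a=\cO_m$.
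\end{theorem}

The argument of Section~\ref{sec:Defect} does not apply directly, since Lemma~\ref{lem:Defect}(3) used transfers in the target of $f$. We replace it with a multiplicative argument. For an element $u\in R(H)$ of a Tambara functor and a finite $H$-set $X=\coprod_iH/K_i$, put
\[
u^X=\prod_iN_{K_i}^H\res_{K_i}^H(u).
\]
This depends only on the isomorphism class of $X$. The multiplicative double coset formula gives $\res_P^H(u^X)=(\res_P^Hu)^{i_P^\ast X}$.

\begin{lemma}\label{lem:Support}
Let $I$ be a norm ideal in a Tambara functor $R$, let $H\subset G$, and consider the ideal
\[
Z=\{z\in R(H)\mid\res_K^H(z)\in I(K)\text{ for all proper }K\subset H\}.
\]
Let $\fm$ be a maximal ideal of $A(H)$ which is not the kernel of $\chi_H$ modulo a prime. Then $(Z/I(H))_\fm=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Dress}, $\fm$ is the kernel of $\chi_P$ modulo $p$ for a subgroup $P$ with $[H/P]\notin\fm$. By hypothesis $P\neq H$. Let $L=O^p(P)$. We construct two elements of $A(H)$.

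First, suppose that $J\subset P$ does not contain $L$. Then $O^p(J)$ is a proper subgroup of $L$, so Dress's theorem provides $a_J\in A(H)$ with $\chi_J(a_J)\not\equiv\chi_P(a_J)\pmod p$. Let $b$ be the product of the elements $a_J-\chi_J(a_J)$ over all such $J$. Then $b\notin\fm$. All marks of $b$ at subgroups of such a $J$ vanish, so
\begin{equation}\label{eq:Vanish}
\res_J^H(b)=0\quad\text{whenever }J\subset P\text{ and }L\not\subset J.
\end{equation}

Second, if $L\subset J\subset P$, then $J/L$ and $P/L$ are $p$-groups, so $\chi_J\equiv\chi_L\equiv\chi_P\pmod p$. In particular, $\chi_J(H/P)$ is a positive integer prime to $p$. Write
\[
\prod_{L\subset J\subset P}\big(\chi_J(H/P)-[H/P]\big)=m+[X_+]-[X_-],
\]
where $m$ is a positive integer prime to $p$, and $X_+$ and $X_-$ are disjoint unions of positive powers of $H/P$. These $H$-sets have no fixed points. The marks of the left side vanish at every $J$ between $L$ and $P$. Regarding $m$ as a trivial $H$-set, we get an isomorphism of $P$-sets
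\begin{equation}\label{eq:Iso}
(m\amalg X_+)^L\cong(X_-)^L.
\end{equation}

Now let $z\in Z$ and $u=1+bz$. By \eqref{eq:Vanish}, the element $\res_P^H(u^X)$ depends only on the $P$-set $X^L$. So \eqref{eq:Iso} shows that $u^mu^{X_+}-u^{X_-}$ restricts to zero on $P$, and it is therefore annihilated by $[H/P]$. On the other hand, $u^{X_\pm}\equiv1$ modulo $I(H)$, because $u$ restricts to $1$ modulo $I$ on every proper subgroup and $I$ is a norm ideal. We conclude that in the ring $\Lambda=(R(H)/I(H))_\fm$,
\begin{equation}\label{eq:Roots}
(1+y)^m=1\quad\text{for every $y$ in the image of the ideal }bZ.
\end{equation}

Fix such a $y$. Expanding \eqref{eq:Roots} gives $y(m+yh(y))=0$ for a polynomial $h$ with integer coefficients. Integers prime to $p$ are units in $\Lambda$, so we can put $\epsilon=-yh(y)/m$. Then $\epsilon y=y$, and hence $\epsilon^2=\epsilon$. For every $\lambda\in\bZ$, the element $\lambda m\epsilon$ lies in the image of $bZ$, and \eqref{eq:Roots} gives
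\[
\big((1+\lambda m)^m-1\big)\epsilon=0.
\]
Choose $\lambda$ so that $p$ divides $1+\lambda m$. The coefficient of $\epsilon$ is then a unit, so $\epsilon=0$ and $y=0$. Since $b$ is a unit in $\Lambda$, the image of $Z$ is zero.
\end{proof}

\begin{proposition}\label{prop:CompleteIdeals}
Every norm ideal $I$ of a Tambara functor $R$ is closed under transfers.
\end{proposition}

\begin{proof}
Assume inductively that $I$ is closed under transfers into proper subgroups of $H$. Let $K$ be a proper subgroup and $x\in I(K)$. By the double coset formula, $\tr_K^H(x)$ lies in the ideal $Z$ of Lemma~\ref{lem:Support}. We show that it vanishes in $(Z/I(H))_\fm$ for each maximal ideal $\fm$ of $A(H)$. By that lemma, we may assume that $\fm$ is the kernel of $\chi_H$ modulo $p$.

Consider the ideal
\[
\fa=\{c\in A(K)\mid\tr_K^H(c\,I(K))\subset I(H)\}.
\]
We claim that no maximal ideal $\fp$ of $A(K)$ contains both $\fa$ and $\res_K^H(\fm)$. Suppose that $\fp$ does, and choose $J\subset K$ as in Lemma~\ref{lem:Dress}. Then $p\in\fp$, and $\chi_J\equiv\chi_H\pmod p$ on $A(H)$. By Lemma~\ref{lem:Separation}, $J$ contains $O^p(H)$, so it lies in a normal subgroup $M\subset H$ of index $p$. For $y\in I(K)$ we have
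\[
\tr_K^H([K/J]y)=\tr_M^H(\tr_J^M\res_J^Ky),
\]
and $\tr_J^M\res_J^Ky\in I(M)$ by induction. Since $N_M^H(0)=0$ and $N_M^H(1)=1$, Lemma~\ref{lem:Polarization} gives $n_p\tr_M^H(I(M))\subset I(H)$. Thus $n_p[K/J]$ lies in $\fa$ but not in $\fp$. This proves the claim.

By Nakayama's lemma for the finitely generated $A(H)$-module $A(K)/\fa$, there is $c\in1+\fm$ with $\res_K^H(c)\in\fa$. Then $c\tr_K^H(x)=\tr_K^H(\res_K^H(c)x)$ lies in $I(H)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ideals}]
Suppose that $\cO_a=\cO_m$. Given $K\toa H$, let $K_0$ be the intersection of the conjugates of $K$ in $H$. By Proposition~\ref{prop:BH}, every inclusion between subgroups of $H$ containing $K_0$ is admissible. The functor $X\mapsto G\times_HX$ on finite $H/K_0$-sets thus takes all maps into $\cO_m$, and it preserves disjoint unions, pullbacks, and exponential diagrams. Precomposing with it turns an $(\cO_a,\cO_m)$-Tambara functor with a norm ideal into an ordinary $H/K_0$-Tambara functor with a norm ideal. Proposition~\ref{prop:CompleteIdeals} gives closure under $\tr_K^H$.

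Conversely, suppose that $\cO_a\neq\cO_m$. Among the inclusions $J\toa H$ which are not $\cO_m$-admissible, choose one of least index. No proper $L\tom H$ contains $J$, for otherwise minimality would give $J\tom L\tom H$. By Lemma~\ref{lem:Coinduction}, we may take $G=H$.

For any prime $p$, define $I\subset W_J$ by $I(H)=0$ and $I(K)=W_J(K)$ for proper $K$. This is closed under restrictions, conjugations, and the action of $A_{\cO_a}$. It is closed under transfers along $\cO_m$, since $W_J(L)=0$ for every proper $L\tom H$. By \eqref{eq:Leibniz}, it is a norm ideal of $A_{\cO_a}\oplus W_J$. It is not closed under transfers, because $\tr_J^H\colon W_J(J)\to W_J(H)$ is nonzero.
\end{proof}

\begin{corollary}\label{cor:Surjective}
Suppose that $\cO_a=\cO_m$. Every quotient of the normed coefficient ring of an $(\cO_a,\cO_m)$-Tambara functor is an $(\cO_a,\cO_m)$-Tambara functor in exactly one way. Every levelwise surjective norm morphism between $(\cO_a,\cO_m)$-Tambara functors commutes with transfers.
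\end{corollary}

\begin{proof}
The transfers descend to the quotient by Theorem~\ref{thm:Ideals}. They are the only possible transfers by Corollary~\ref{cor:Examples}(1).
\end{proof}

\section{Cohomology theories}\label{sec:Topology}

\subsection{Equivariant theories}

Let $E$ be a genuine commutative ring $G$-spectrum. For a $G$-CW complex $X$, the function spectrum $E^{X_+}$ is again one. So
\[
\underline E(X)\colon T\mapsto E^0_G(X\times T)
\]
is a Tambara functor, naturally in $X$ \cite{Brun}. Compatibility with transfers can be tested at a point.

\begin{theorem}\label{thm:Genuine}
Let $E$ and $F$ be genuine commutative ring $G$-spectra. Let $f\colon E_G^0\to F_G^0$ be a natural ring homomorphism on $G$-CW complexes which induces a norm morphism $\underline E(X)\to\underline F(X)$ for every $X$. If $f$ commutes with transfers when $X$ is a point, then it does so for every $X$. This is the case if
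\begin{enumerate}
\item $G$ is a $2$-group, or
\item $\pi_0^HE\to\pi_0^HF$ is surjective for every $H$, or
\item no $\pi_0^HF$ has nonzero $m_\ell$-torsion for any prime $\ell$ dividing $|G|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The elements $t_C$ in $\underline E(X)$ and $\underline F(X)$ are pulled back along $X\to\ast$. The first claim thus follows from Theorem~\ref{thm:Maps}. At a point, the three cases are covered by Corollary~\ref{cor:TwoGroups}, Corollary~\ref{cor:Surjective}, and Theorem~\ref{thm:Maps}, respectively.
\end{proof}

Taking $X=S^V$, we see that such an $f$ induces a map of Mackey functors $\underline\pi_VE\to\underline\pi_VF$ for every representation $V$.

\subsection{Finite coverings}

Now let $E$ be an ordinary $E_\infty$ ring spectrum. A finite covering $Y\to X$ has a transfer and a norm $E^0(Y)\to E^0(X)$, both natural under pullback. They come from the additive and multiplicative $E_\infty$ structures on $\Omega^\infty E$. If $\Gamma$ is a finite group and $P\to X$ is a principal $\Gamma$-bundle, these operations make
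\[
T\mapsto E^0(P\times_\Gamma T)
\]
a $\Gamma$-Tambara functor. It is $\pi_0$ of the Borel $\Gamma$-spectrum $E^{P_+}$, which is a genuine commutative ring by \cite[Section 2]{HillMeier}.

\begin{theorem}\label{thm:Borel}
Let $E$ and $F$ be $E_\infty$ ring spectra, and let $f\colon E^0\to F^0$ be a natural ring homomorphism on CW complexes. If $f$ commutes with the norms for finite coverings, then it commutes with the transfers.
\end{theorem}

\begin{proof}
For a prime $\ell$, let $t$ denote the transfer of $1$ along $EC_\ell\to BC_\ell$ in either theory. The class $f(t)-t$ restricts to $\ell-\ell=0$ at the base point, so it lies in $\widetilde F^0(BC_\ell)$. It is annihilated by $m_\ell$, by Theorem~\ref{thm:Maps}(1). Since $m_\ell$ is prime to $\ell$, it acts invertibly on the reduced integral homology of $BC_\ell$, and hence on the spectrum $\Sigma^\infty BC_\ell$. Therefore $f(t)=t$.

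An $n$-sheeted covering has the form $P\times_{\Sigma_n}\{1,\dots,n\}\to X$ for a principal $\Sigma_n$-bundle $P$, and $f$ induces a norm morphism between the associated $\Sigma_n$-Tambara functors. For a nontrivial cyclic $\ell$-subgroup $C\subset\Sigma_n$, the element $t_C$ is the transfer of $1$ along the principal $C_\ell$-bundle $P/C'\to P/C$. It is pulled back from $t$, so $f(t_C)=t_C$. Theorem~\ref{thm:Maps}(2) completes the proof.
\end{proof}

The additive structure maps $E\Sigma_n\times_{\Sigma_n}(\Omega^\infty E)^n\to\Omega^\infty E$ represent the transfers of universal classes \cite{KahnPriddy}. Theorem~\ref{thm:Borel} therefore says that the map $\Omega^\infty E\to\Omega^\infty F$ representing $f$ commutes with them up to homotopy. In particular, it preserves the additive Dyer--Lashof operations.

A system of transfers need not come from an infinite loop structure \cite{KrainesLada}, and our methods give no control over higher coherences. We leave the following open.

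\begin{question}\label{q:Coherent}
A connective genuine commutative ring $G$-spectrum determines a coefficient system of $E_\infty$ ring spectra, together with a multiplicative $G$-$E_\infty$ structure on its zeroth space. What is the homotopy type of the space of genuine commutative rings inducing given data of this kind?
\end{question}

By Theorem~\ref{thm:Genuine}, all points of this space give the same transfers on the homotopy Mackey functors $\underline\pi_n$.

\end{document}
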